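\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\title[Long time stability for the wave equation]{Long time stability of KAM tori for the nonlinear wave equation in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KAM tori, long time stability, nonlinear wave equation.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\od}{\omega\cdot\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\av}{av}
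\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
We consider the nonlinear wave equation with a random multiplier and a general smooth nonlinearity on a flat torus of any dimension. We prove that, for most multipliers, it has KAM tori which are stable for long polynomial times in high Sobolev norms, with no loss of derivatives.
\end{abstract}
\maketitle

\section{Introduction}

We study the motion near invariant tori of the nonlinear wave (NLW) equation
\begin{equation}\label{nlw}
u_{tt}-\Delta u+\mathcal Vu+\eps f(x,u)=0,\qquad u=u(t,x)\in\mathbb R,
\end{equation}
on a flat torus $\mathbb T^d$, $d\ge1$. The function $f\in C^\infty(\mathbb T^d\times\mathbb R)$ is arbitrary. Let $\mathbb L\subset\mathbb R^d$ be the lattice of frequencies of $\mathbb T^d$. Fix a real orthonormal basis $(e_j)_{j\in\mathbb L}$ of $L^2$ in which $e_{\pm j}$ are combinations of $\cos j\cdot x$ and $\sin j\cdot x$. The multiplier is
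\[
\mathcal Ve_j=(\mathsf m+\jp j^{-\mu}v_j)e_j,\qquad \jp j=1+|j|,
\]
where $\mathsf m>0$ and $\mu\ge0$ are fixed, and the $v_j$ are independent and uniformly distributed in $[0,1]$.

For $d=1$, KAM tori of NLW equations go back to Kuksin \cite{K}, Wayne \cite{W} and P\"oschel \cite{P}. For $d\ge2$ they were constructed by Bourgain \cite[Chapter 20]{B05} through estimates of Green's functions; see also \cite{BB12,BB20,BM,Wang}. That method gives no normal form around the torus, and so it leaves the behavior of nearby solutions undecided.

The first question about nearby solutions is \emph{linear stability}. Here this means that every solution of the linearized equation stays at a bounded distance from the tangent spaces of the torus. For the nonlinear Schr\"odinger (NLS) equation on $\mathbb T^d$ it was proved by Eliasson and Kuksin \cite{EK}. The wave equation is harder because the differences $|j|-|j'|$ are dense in $\mathbb R$ when $d\ge2$. Reducibility theorems for it have been proved on spheres \cite{GP} and, on tori, for perturbations of Kirchhoff type \cite{M}. An almost reducibility result on tori is discussed in the introduction of \cite{BB20}.

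A stronger property is \emph{long time stability}: a solution of the nonlinear equation starting $\delta$-close to the torus should remain $O(\delta)$-close for a time $\delta^{-M}$, with $M$ large. For an equilibrium this is the usual outcome of Birkhoff normal form theory \cite{BG}. For KAM tori it was obtained in \cite{CLY} for the NLS equation and in \cite{CGL} for the NLW equation, both with $d=1$. In higher dimension, Song and Cong \cite{SC} treated the beam equation, and He, Shi and Yuan \cite{HSY} the translation invariant NLS equation, with $M\approx\eps^{-2/3}$. The NLW equation with $d>1$ is singled out as an open problem in \cite[Remark 1.3]{HSY}. Even at the equilibrium $u=0$, the results of \cite{BFG,BBGI} for this equation control the whole solution only in a Sobolev norm weaker than that of the data. See \cite{FM} for a recent account.

We prove long time stability of KAM tori for \eqref{nlw} in every dimension, with the same norm for the data and the solution. Let $d_p$ be the distance in $H^p(\mathbb T^d)\times H^{p-1}(\mathbb T^d)$.

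\begin{thm}\label{main}
Fix a finite nonempty set $\mathcal A\subset\mathbb L$ and amplitudes $\rho_a>0$, $a\in\mathcal A$. There are $c>0$ and a function $p(M)$ with the following property. For almost every sufficiently small $\eps>0$, and for all $\mathcal V$ in a set of probability at least $1-\eps^c$, equation \eqref{nlw} has a $C^\infty$ quasi-periodic solution
\[
\sum_{a\in\mathcal A}\rho_a\cos(\omega_at)\,e_a(x)+O(\eps^{3/4})
\]
whose orbit is dense in a linearly stable torus $\mathcal T$ of dimension $\#\mathcal A$. For every integer $1\le M\le\eps^{-2/3}$ and every $p\ge p(M)$ there are $C,\delta_0>0$ such that, if $0<\delta<\delta_0$ and
\[
d_p\big((u,u_t)(0),\mathcal T\big)\le\delta,
\]
then the solution $u$ of \eqref{nlw} exists for $|t|\le\delta^{-M}$ and
\[
d_p\big((u,u_t)(t),\mathcal T\big)\le C\delta,\qquad |t|\le\delta^{-M}.
\]
\end{thm}

The set of multipliers does not depend on $M$, $p$ or $\delta$. Theorem \ref{main} follows from a KAM theorem (Theorem \ref{kam}) and a stability theorem (Theorem \ref{stab}). The proof has three main ideas.

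\begin{enumerate}
\item[i)] \emph{Finite resonant blocks.} The resonances $\omega\cdot\ell+|j|-|j'|\approx0$ cannot be avoided. They link the modes into finite blocks, provided that the space-time frequencies of the potential span no subspace tangent to the light cone. This is a version of Bourgain's separation lemma \cite{B05,BB12}, proved in the manner of Nekhoroshev \cite{N}; compare \cite{BLM}. Our version is polynomial in the number of time frequencies, which matters in iii). A rotation, as in \cite{E}, makes each block autonomous. The remainder is smoothing, so that Melnikov conditions which lose derivatives suffice, as in \cite{BBHM}.

\item[ii)] \emph{Non-resonance of higher order.} The Floquet exponents are eigenvalues of large blocks, and the blocks change with $\omega$. We never differentiate the KAM scheme in the parameters. Instead we compare its outputs at two parameter values. In suitable directions, the spectrum of every relevant block is then translated almost rigidly. This gives the conditions for a Birkhoff normal form of the modes $|j|\le\delta^{-c}$.

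\item[iii)] \emph{The high modes.} The frequencies of a nearby solution may differ from $\omega$ by $O(\delta)$, so the Floquet basis of the torus is not adapted to its very high modes. As in \cite{BFG}, we regard the high modes as solving a linear equation whose potential is created by the low modes; compare also \cite{B99}. We locate the time spectrum of this potential and build a second family of blocks, depending on the solution. The light cone condition for this spectrum comes from the scaling of time in \eqref{nlw}.
\end{enumerate}

\begin{rem}
Momentum conservation is not used, and the shift of the normal frequencies is block diagonal. This is the situation left aside for the NLS equation in \emph{\cite[Remark 1.2]{HSY}}.
\end{rem}

\begin{rem}
The proof is unchanged if one imposes $v_j=v_{-j}$ whenever $\pm j\notin\mathcal A$. Then $\mathcal V$ is a convolution up to an operator of finite rank. We do use infinitely many parameters, so the theorem does not cover the multiplicative potentials of \emph{\cite{BB20}}. A null set of values of $\eps$ is discarded only for Lemma \ref{excl}(ii). We do not know whether the upper bound on $M$ can be removed.
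\end{rem}

Section \ref{s2} contains the notation and the precise statements. The homological equations are solved in Section \ref{s3}. The KAM theorem is proved in Section \ref{s4}, and the long time stability in Section \ref{s5}.

\section{Main results}\label{s2}

\subsection{Preliminary}

\subsubsection{Hamiltonian formulation of NLW equation}
We identify $u=\sum u_je_j$ with its coefficients. Put
\[
\lambda_j=(|j|^2+\mathsf m+\jp j^{-\mu}v_j)^{1/2},\qquad B=\diag(\lambda_j),\qquad z=B^{1/2}u+\ii B^{-1/2}u_t .
\]
Then \eqref{nlw} reads
\begin{equation}\label{zeq}
\dot z=-\ii Bz-\ii\eps B^{-1/2}f(x,u),\qquad u=B^{-1/2}\operatorname{Re}z .
\end{equation}
The space $l^2_s$ has the norm $|z|_s^2=\sum\jp j^{2s}|z_j|^2$, and corresponds to $p=s+\frac12$. We use the real scalar product $\jp{z,z'}=\operatorname{Re}\sum z_j\bar z'_j$.

Let $b=\#\mathcal A$ and $\mathcal L=\mathbb L\setminus\mathcal A$. For $a\in\mathcal A$ write
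\[
\lambda_a=\omega_a+\xi_a,\qquad z_a=(\omega_a\rho_a^2+2I_a)^{1/2}e^{-\ii\theta_a}.
\]
The frequency $\omega$ is a parameter and $\xi$ is an unknown. From now on $z$ and $B$ are restricted to $\mathcal L$. The Hamiltonian is
\[
H=(\omega+\xi)\cdot I+\tfrac12\jp{Bz,z}+\eps P,\qquad P=\int_{\mathbb T^d}F(x,u)\,dx,\quad \partial_uF=f .
\]
Its vector field $X_H=(\partial_IH,-\partial_\theta H,-\ii\nabla_zH)$ satisfies $\sigma(X_H,\cdot)=dH$, where
\[
\sigma(g,g')=g_\theta\cdot g'_I-g_I\cdot g'_\theta+\jp{\ii g_z,g'_z}.
\]

Fix a small $\bar\eps$. Let $U$ be the set of parameters $w=(\eps,\omega,(\lambda_j)_{j\in\mathcal L})$ with $\bar\eps/2<\eps\le\bar\eps$, where $\omega_a$ and $\lambda_j$ have the ranges and the laws of the random variables $\lambda_a$ and $\lambda_j$. The product law at fixed $\eps$ is denoted by $\mathbb P$. ``Almost every $w$'' refers to $d\eps\otimes\mathbb P$. At fixed $\eps$ we use the distance
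\[
|w-w'|=|\omega-\omega'|+\sup_j\jp j^{-1}|\lambda_j-\lambda_j'| .
\]

Our measure estimates rest on one observation. Let $\mathsf e$ be a finitely supported vector. If a Borel set $S$ meets every line $\{w+t\mathsf e\}$ in a set of values of $t$ of measure at most $\vartheta$, then
\begin{equation}\label{line}
\mathbb P(S)\le C\vartheta\sum_{j\in\mathbb L}|\mathsf e_j|\jp j^{\mu+2}.
\end{equation}
Indeed, on each line the joint density of the moving coordinates is bounded by its total variation, and the density of the $j$-th coordinate has total variation at most $C\jp j^{\mu+2}$. The same bound holds in the coordinates $\log\omega_a$, $\log\lambda_j$, and one may add the coordinate $\log\eps$.

\subsubsection{The norms}
Let $\ph\in\mathbb T^b=(\mathbb R/2\pi\mathbb Z)^{\mathcal A}$. We write $\partial=\partial_\ph$, and $\av$ for the mean in $\ph$. Matrices are real linear:
\[
(G\zeta)_j=\sum_{j'}\big(G^+_{jj'}\zeta_{j'}+G^-_{jj'}\bar\zeta_{j'}\big).
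\]
We call $G$ \emph{Hamiltonian} if $\ii G$ is symmetric, and $\|G\|$ is its operator norm on $l^2_0$. Put $|j-j'|_*=\min|j\pm j'|$. For vectors and matrices depending on $\ph$, define
\begin{gather*}
\|g\|_s=\sum_{\ell,j}(1+|\ell|+|j|)^s|\hat g_j(\ell)|,\qquad
\|G\|_s=\sum_{\ell,j,j',\pm}(1+|\ell|+|j|+|j'|)^s|\hat G^\pm_{jj'}(\ell)|,\\
[G]_s=\sup_{\ell,j,j',\pm}(1+|\ell|+|j-j'|_*)^s|\hat G^\pm_{jj'}(\ell)| .
\end{gather*}
Components in $\mathbb R^b$ are counted with $j=0$. Thus $\|G\|_s$ measures smoothing matrices, while $[G]_s$ is finite for the multiplication by a smooth function. The norms $\|\cdot\|_s$ are logarithmically convex in $s$, and they are comparable to $C^s$ norms up to a fixed shift of $s$. We use the standard tame estimates for products and compositions without further mention.

In Sections \ref{s2}--\ref{s4}, the constant in $\lesssim$ may depend on the Sobolev indices, but not on $\bar\eps$, $w$ or the step of the iteration. We set
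\[
\tau_0=d(b+d)+b+2,\qquad \tau_1=(b+1)(b+2d)+d+\mu+4 .
\]
Large integers $A,\nu,s_*,\mathsf a$ are chosen in this order, and $\bar\eps$ is chosen last. We put $N_0=\bar\eps^{-1/\mathsf a}$.

\subsubsection{Non-characteristic sets}

\begin{defn}
A symmetric set $\Sigma\subset\mathbb R$ is $(K,\tau)$-non-characteristic if $\#\Sigma\le K^\tau$ and the following holds. For all linearly independent $h_1,\dots,h_r\in\mathbb L$ with $|h_i|\le K$ and all $\varsigma_1,\dots,\varsigma_r\in\Sigma$, the vector $\mathsf y\in\operatorname{span}(h_i)$ defined by $h_i\cdot\mathsf y=\varsigma_i$ satisfies $\big||\mathsf y|-1\big|\ge K^{-\tau}$.
\end{defn}

\begin{lem}\label{chain}
For every $\tau\ge1$ there is $C_1\ge4$ with the following property. Let $K\ge2$, let $\Sigma$ be $(K,\tau)$-non-characteristic, and let $R^{-1}\le\eta\le K^{-2C_1}$. Then every finite chain $j_0,j_1,\dots$ in $\mathbb L$ with
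\[
|j_0|=R,\qquad |j_{i+1}-j_i|\le K,\qquad \dist(|j_{i+1}|-|j_i|,\Sigma)\le\eta
\]
has diameter at most $K^{C_1}\eta R$.
\end{lem}

\begin{proof}
The claimed bound is less than $R/4$. Stopping the chain when it first leaves the ball $|j-j_0|\le R/4$, we may therefore assume $R/2\le|j_i|\le2R$. We show by induction on $r$ that a subchain whose steps span a space of dimension at most $r$ has diameter at most $\varrho_r$, where $\varrho_0=K^2\eta R$ and $\varrho_r=K^C\varrho_{r-1}$. Here $C$ depends only on $\tau$ and $\mathbb L$. The case $r=0$ is trivial.

Let the steps of a subchain span a space $V$ of dimension $r$, and let $\pi$ be the orthogonal projection onto $V$. For a point $j$ of the subchain, take a minimal piece containing $j$ whose steps span $V$. By induction its diameter is at most $\varrho_{r-1}+K$. Hence each of its steps $h$ satisfies
\[
\dist(h\cdot j/|j|,\Sigma)\le CK\varrho_{r-1}/R .
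\]
Gram determinants of independent lattice vectors are bounded below. By Cramer's rule, $\hat p(j)=\pi j/|j|$ is therefore within $\vartheta=K^C\varrho_{r-1}/R$ of one of the vectors $\mathsf y$ in the definition.

There are at most $K^C$ such vectors, and consecutive values of $\hat p$ differ by at most $\vartheta$. So the values of $\hat p$ on the whole subchain form a set of diameter at most $K^C\vartheta$. If $C_1$ is large then $\vartheta\le\frac12K^{-\tau}$. Since $|\hat p|\le1$, the non-characteristic condition forces $|\hat p|\le1-\frac12K^{-\tau}$. Finally, $j^\perp=j-\pi j$ is constant on the subchain, and
\[
\pi j=|j^\perp|\,\hat p\,(1-|\hat p|^2)^{-1/2}.
\]
This function of $\hat p$ has Lipschitz constant at most $CRK^{3\tau/2}$, which completes the induction.
\end{proof}

Let $U_0$ be the set of $w\in U$ such that, for every integer $K\ge N_0^{1/A}$,
\begin{equation}\label{dio}
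\begin{gathered}
|\omega\cdot\ell|\ge K^{-\tau_0}\quad\text{for }0<|\ell|\le K,\\
\{\omega\cdot\ell:|\ell|\le K\}\ \text{is $(K,\tau_0)$-non-characteristic}.
\end{gathered}
\end{equation}
Each vector $\mathsf y$ in the second condition is linear in $\omega$. Applying \eqref{line} to dilations of $\omega$ for this condition, and to translations for the first, we get
\begin{equation}\label{U0}
\mathbb P(U\setminus U_0)\lesssim N_0^{-1/A}.
\end{equation}

\subsubsection{The blocks and the normal form matrices}
Call $(j,j',\ell)$ an \emph{edge} if, with $\varrho=\min(|j|,|j'|)$,
\begin{equation}\label{short}
\varrho\ge N_0,\qquad |\ell|+|j-j'|_*\le\varrho^{1/A},
\end{equation}
and $\big|\omega\cdot\ell+|j|-|j'|\big|\le2\varrho^{-1/2}$. The \emph{blocks} are the classes of the equivalence relation on $\mathcal L$ generated by the edges and by $j\sim-j$. For a block $\cC$ put $\jp\cC=\max_{j\in\cC}\jp j$.

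\begin{lem}\label{blocks}
Let $A$ be large and $w\in U_0$. Then $\jp\cC\le2\jp j$ for $j\in\cC$. There are labels $\ell_j=\ell_{-j}\in\mathbb Z^b$ with $|\ell_j|\le|j|$ such that $\ell=\ell_j-\ell_{j'}$ for every edge $(j,j',\ell)$.
\end{lem}

\begin{proof}
Fix an enumeration of $\mathcal L$, and let $j_0$ be the first site of $\cC$. If $R=|j_0|<N_0$, take the labels equal to zero. Otherwise let $K=\lceil(2R)^{1/A}\rceil$. We have $\cC=\tilde\cC\cup-\tilde\cC$, where $\tilde\cC$ consists of the sites joined to $j_0$ by edges with $|j-j'|_*=|j-j'|$. Apply Lemma \ref{chain} with $\eta=3R^{-1/2}$ to paths stopped on leaving $|j-j_0|\le R/4$. It shows that $\tilde\cC$ has diameter at most $K^CR^{1/2}$, with $C$ independent of $A$. Thus every edge in $\tilde\cC$, with step $h=j-j'$, satisfies
\[
|\omega\cdot\ell+h\cdot j_0/R|\le K^CR^{-1/2}.
\]
Choose edges $(h^i,\ell^i)$ whose steps form a basis of the span of all these steps. For any other edge we have $c_0h=\sum c_ih^i$, with integers of size $O(K^d)$ and $c_0\ne0$. Then $|\omega\cdot(c_0\ell-\sum c_i\ell^i)|\le K^CR^{-1/2}$. For $A$ large, \eqref{dio} gives $c_0\ell=\sum c_i\ell^i$. So $\ell=\Lambda h$ on all edges of $\tilde\cC$, for a linear map $\Lambda$ of norm at most $K^C$. Put $\ell_{\pm j}=\Lambda(j-j_0)$ for $j\in\tilde\cC$. This is an integer vector, being a sum over a path of edges.
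\end{proof}

The blocks meeting $\{|j|\le K\}$, and their labels, are determined by the position of $\omega$ relative to $O(K^{b+2d})$ hyperplanes. They are thus constant on each of $O(K^{b(b+2d)})$ subsets of $U_0$, which we call \emph{cells}.

A \emph{normal form matrix} $D$ is a constant, complex linear, Hermitian, block diagonal matrix. Its eigenvalues on $\cC$ are denoted by $\Omega_j$, $j\in\cC$, in increasing order along the enumeration. For $\ell\in\mathbb Z^b$ and finitely supported $\bk\in\mathbb Z^{\mathcal L}$, the pair $(\ell,\bk)$ is \emph{trivial} if $\ell=0$ and $\sum_{j\in\cC}\bk_j=0$ for every block. It has \emph{size at most $K$} if $|\ell|\le K$ and $\bk$ is supported in $|j|\le K$. We write $|\bk|=\sum|\bk_j|$.

\subsubsection{The normal operator}
Our unknown is $\bx=(\alpha(\ph),I(\ph),z(\ph),\xi)$. It defines the embedding $\gamma(\ph)=(\ph+\alpha,I,z)$, and it is \emph{normalized} if $\av\alpha=\av I=0$. The invariance equation is $E(\bx)=0$, where
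\begin{equation}\label{E}
E(\bx)=\od\gamma-X_H(\gamma)=\od(\alpha,I,z)-(\xi,0,-\ii Bz)-\eps X_P(\gamma).
\end{equation}
Put $\Theta=1+\partial\alpha$ and
\[
\iota(r,\zeta)=\big(0,\ \Theta^{-T}(r-\jp{\ii\partial z,\zeta}),\ \zeta\big),\qquad \iota_0\zeta=\iota(0,\zeta).
\]
Then $\sigma(\partial\gamma,\iota(r,\zeta))=r$. The \emph{normal operator} of $\bx$ is
\[
\cN=\od+\ii B-T(\ph),\qquad T=-\ii\eps\,\iota_0^*\,\nabla^2P(\gamma)\,\iota_0 .
\]
The matrix $T$ is Hamiltonian.

\subsection{Main results}

\begin{thm}\label{kam}
There are $c>0$ and, for $\bar\eps$ small, a Borel set $U_\infty\subset U_0$ with $\mathbb P(U\setminus U_\infty)\le\eps^c$ for every $\eps$, such that the following holds for $w\in U_\infty$.
\begin{itemize}
\item[i)] There is a normalized smooth solution of $E(\bx)=0$ with $\|\bx\|_{s_*}\le\eps^{3/4}$. At fixed $\eps$, we have $|\xi(w)-\xi(w')|\le\eps^{1/2}|w-w'|$.
\item[ii)] There are symplectic matrices $\Psi(\ph)$ and a normal form matrix $D$ with $\Psi^{-1}\cN\Psi=\od+\ii D$.
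\item[iii)] For all $s$ and $k$, the norm $\|\bx\|_s$ and the norms of $\partial^k\Psi^{\pm1}(\ph):l^2_{s+k}\to l^2_s$ are bounded uniformly in $\ph$ and $w$.
\end{itemize}
\end{thm}

\begin{thm}\label{stab}
The tori of Theorem \ref{kam} are linearly stable. There is a function $s(M)$ such that the following holds for almost every $w\in U_\infty$, every integer $1\le M\le\eps^{-2/3}$ and every $s\ge s(M)$. If $\delta$ is small enough, a solution starting within $\delta$ of the torus in $l^2_s$ stays within $C\delta$ of it for $|t|\le\delta^{-M}$. Here $C$ is independent of $\delta$ and of the solution.
\end{thm}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\bar\eps$ run over small dyadic numbers. By Fubini's theorem, for almost every $\eps$ the conclusions of both theorems hold on a Borel set of $\mathbb P$-measure at least $1-\eps^c$. Fix also $(\lambda_j)_{j\in\mathcal L}$. Let $\mathcal O$ be the box in which $\omega$ varies, and let $\mathcal O'$ be the set of good $\omega$. The map $\omega\mapsto(\lambda_a)=\omega+\xi$ is injective on $\mathcal O'$, and it shrinks distances at most by the factor $1-\eps^{1/2}$. Its image lies within $\eps^{3/4}$ of $\mathcal O$. So the image misses a subset of $\mathcal O$ of Lebesgue measure at most $|\mathcal O\setminus\mathcal O'|+C\eps^{1/2}$. It remains to integrate in $(\lambda_j)_{j\in\mathcal L}$ and to decrease $c$. \qed

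\section{The homological equations}\label{s3}

\subsection{An averaging lemma}
The next lemma is used twice: for the torus, and in Section \ref{s5} for a nearby solution. The index set is any subset of $\mathbb L$. Fix weights $0<\eta_j\le1$. For a matrix with bounded continuous entries on $\mathbb R$, let $|G|_\eta$ and $|G|'_\eta$ be the suprema of the row and column sums of
\[
\frac{\sup_t|G_{jj'}(t)|}{\eta_j\eta_{j'}}\qquad\text{and}\qquad\frac{\sup_t|G_{jj'}(t)|}{\min(\eta_j,\eta_{j'})},
\]
respectively. The \emph{time spectrum} of a bounded function is the support of its Fourier transform. The \emph{band width} of $G$ is the supremum of $|j-j'|_*$ over its nonzero entries.

\begin{lem}\label{avg}
There is an absolute constant $C_0$ with the following property. Let $T(t)$ be Hamiltonian with $|T|_\eta\le1/(2C_0)$. Then a symplectic change $\zeta=\Phi(t)\zeta'$ transforms $\dot\zeta=(-\ii B+T)\zeta$ into $\dot\zeta'=(-\ii B+Z)\zeta'$, where $Z$ is Hamiltonian and:
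\begin{itemize}
\item[i)] the time spectrum of $Z^\pm_{jj'}$ lies within $\max(\eta_j,\eta_{j'})$ of $-\lambda_j\pm\lambda_{j'}$;
\item[ii)] $Z$ and $\Phi^{\pm1}-1$ are sums over $n\ge1$ of $n$-linear maps evaluated at $(T,\dots,T)$. These maps have norm at most $C_0^n$, from $|\cdot|_\eta$ to $|\cdot|_\eta$ for $Z$ and to $|\cdot|'_\eta$ for $\Phi^{\pm1}-1$. They are built from matrix products and entrywise convolutions in $t$. In particular, band widths and time spectra add up under them.
\end{itemize}
\end{lem}

\begin{proof}
Take a real Schwartz function $\chi$ with $\int\chi=1$ and $\hat\chi$ supported in $[-1,1]$. Put $\chi_1(t)=1_{t>0}-\int_{-\infty}^t\chi$. With $\eta_{jj'}=\max(\eta_j,\eta_{j'})$ define
\begin{align*}
(\mathcal ZG)_{jj'}(t)&=\int\eta_{jj'}\chi(\eta_{jj'}t')\,e^{-\ii\lambda_jt'}G_{jj'}(t-t')e^{\ii\lambda_{j'}t'}\,dt',\\
(\mathcal SG)_{jj'}(t)&=\frac12\int\chi_1(\eta_{jj'}t')\,e^{-\ii\lambda_jt'}G_{jj'}(t-t')e^{\ii\lambda_{j'}t'}\,dt'.
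\end{align*}
The integrands are compositions of real linear maps of $\mathbb C$. Both operators preserve Hamiltonian matrices, and $\mathcal ZG$ has property i). They solve the homological equation
\begin{equation}\label{hom}
2\big(\partial_t\mathcal SG+[\ii B,\mathcal SG]\big)+\mathcal ZG=G .
\end{equation}
The definitions give
\begin{gather*}
|\mathcal ZG|_\eta+|\mathcal SG|'_\eta\le C|G|_\eta,\\
|GS|_\eta,\ |SG|_\eta\le|G|_\eta|S|'_\eta,\qquad |SS'|'_\eta\le2|S|'_\eta|S'|'_\eta .
\end{gather*}

We seek $\Phi=(1+S)(1-S)^{-1}$ with $S$ Hamiltonian, so that $\Phi$ is symplectic. Multiply the conjugacy equation $\dot\Phi=(-\ii B+T)\Phi-\Phi(-\ii B+Z)$ by $1-S$ on both sides. It becomes
\[
2(\dot S+[\ii B,S])+Z=T+[T+Z,S]-S(T-Z)S .
\]
By \eqref{hom}, this holds with $S=\mathcal SG$ and $Z=\mathcal ZG$ if
\[
G=T+[T+\mathcal ZG,\mathcal SG]-(\mathcal SG)(T-\mathcal ZG)(\mathcal SG).
\]
This is a polynomial fixed point equation in the Banach space of Hamiltonian matrices with norm $|\cdot|_\eta$. Its power series solution is majorized by that of the scalar equation $g=t+C(t+g)(g+g^2)$. This proves ii).
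\end{proof}

\subsection{Reduction to a smoothing remainder}
Let $w\in U_0$. In this section $\nu$ is a loss of derivatives, which is enlarged finitely many times and then fixed. It does not depend on $s$, $s_*$ or $\mathsf a$. We consider a smooth $\bx$ and a smoothing Hamiltonian matrix $Y(\ph)$ with
\begin{equation}\label{small}
\|\bx\|_\nu+\|Y\|_\nu\le\eps^{1/2}.
\end{equation}
Since $\mathsf a$ is large, $N_0^\nu\eps^{1/4}$ is small.

The matrix $T$ is the sum of $-\ii\eps B^{-1/2}\partial_uf(x,u)B^{-1/2}\operatorname{Re}$, restricted to $\mathcal L$, and a smoothing matrix of finite rank and size $O(\eps)$. With $\eta=\diag(\jp j^{-1/2})$ we therefore have $[\eta^{-1}T\eta^{-1}]_s\lesssim\eps(1+\|\bx\|_{s+\nu})$. Apply Lemma \ref{avg} to $T(\ph+\omega t)$. The construction commutes with time translations, so it yields functions $\Phi(\ph)$ and $Z(\ph)$ with
\[
\Phi^{-1}\cN\Phi=\od+\ii B-Z .
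\]
Decompose $T$ according to $\pm\ell$ and $\lceil|j-j'|_*\rceil$. In an $n$-linear term, the weight $1+|\ell|+|j-j'|_*$ of the output is at most $2n$ times the largest weight of an input. Summing over the pieces and over $n$ gives
\begin{equation}\label{Phi}
[Z]_s+[\eta^{-1}(\Phi^{\pm1}-1)]_s\lesssim\eps(1+\|\bx\|_{s+\nu}).
\end{equation}
The same expansion shows that these matrices are Lipschitz in $\bx$, on bounded sets for $\|\cdot\|_{s+\nu}$.

Put $L(\ph)=\diag(e^{\ii\ell_j\cdot\ph})$ and $\Psi=\Phi Le^Y$. Since $|\ell_j|\le|j|$, multiplication by $L^{\pm1}$ is bounded in all the norms $\|\cdot\|_s$.

\begin{lem}\label{red}
There is a unique decomposition
\begin{equation}\label{DR}
\Psi^{-1}\cN\Psi=\od+\ii D+R(\ph),
\end{equation}
where $D=D(\bx,Y)$ is a normal form matrix, $R=R(\bx,Y)$ is Hamiltonian, and the diagonal blocks of $\av R^+$ vanish. We have $\|D-\diag(\lambda_j+\omega\cdot\ell_j)\|\le1$ and
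\begin{gather}
\|R\|_s\lesssim N_0^{s+\nu}+\|\bx\|_{As+\nu}+\|Y\|_{s+\nu},\qquad \|R(0,0)\|_0\lesssim\eps N_0^\nu,\label{Rs}\\
\|D-D'\|+\|R-R'\|_0\lesssim N_0^\nu\big(\|\bx-\bx'\|_\nu+\|Y-Y'\|_\nu\big),\label{Rlip}
\end{gather}
where $D',R'$ correspond to another pair $(\bx',Y')$ satisfying \eqref{small}.
\end{lem}

\begin{proof}
Write $Z=Z_1+Z_2$, where $Z_1$ collects the Fourier coefficients satisfying \eqref{short}. Recall that $\lambda_j=|j|+O(\jp j^{-1})$. By Lemma \ref{avg} i), $Z_1^-=0$ and $Z_1^+$ is carried by the edges. By Lemma \ref{blocks}, $L^{-1}Z_1L$ is constant and block diagonal.

The coefficients of $Z_2$ are carried by the region
\[
1+|\ell|+|j|+|j'|\lesssim N_0+(1+|\ell|+|j-j'|_*)^A .
\]
So \eqref{Phi} gives $\|Z_2\|_s\lesssim\eps(N_0^{s+\nu}+\|\bx\|_{As+\nu})$. Conjugation by $\Phi L$ thus produces $\od+\ii D_1+R_1$, with $D_1$ in normal form and $R_1=-L^{-1}Z_2L$. Conjugation by $e^Y$ replaces $R_1$ by the smoothing matrix
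\[
e^{-Y}\big(\od e^Y+[\ii D_1,e^Y-1]+R_1e^Y\big).
\]
We move the diagonal blocks of the mean of its complex linear part into $\ii D_1$. The estimates follow from the product estimates, since $D_1$ is of order one.
\end{proof}

\subsection{Solution of the homological equation for the torus}
From \eqref{E} we get $\|E(\bx)\|_s\lesssim1+\|\bx\|_{s+\nu}$. On bounded sets for $\|\cdot\|_{s+\nu}$, and under \eqref{small},
\begin{equation}\label{taylor}
\|E(\bx'+\hx)-E(\bx')-dE(\bx)\hx\|_s\lesssim\eps\big(\|\bx'-\bx\|_{s+\nu}+\|\hx\|_{s+\nu}\big)\|\hx\|_{s+\nu}.
\end{equation}
The form $\sigma$ is exact, so the matrix $\beta=\sigma(\partial\gamma,\partial\gamma)$ has mean zero. Also $\sigma(\partial\gamma,X_H)=-\partial(H\circ\gamma)$. Therefore
\begin{equation}\label{mean}
\av\sigma(\partial\gamma,E(\bx))=0,\qquad \av\sigma(\partial\gamma,\partial_\xi X_H(\gamma))=0 .
\end{equation}
We abbreviate $\|g\|_s^*=\|g\|_{s+\nu}+(\|\bx\|_{s+\nu}+\|Y\|_{s+\nu})\|g\|_\nu$. The triangular structure used in the next proof is that of \cite{LGJV,BB15}.

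\begin{prop}\label{inv}
Assume \eqref{small}, and assume that for some $N$ the eigenvalues of $D$ satisfy
\begin{equation}\label{mel1}
|\omega\cdot\ell+\Omega_j|\ge\tfrac12(N_0+|\ell|+|j|)^{-2A\tau_1},\qquad |\ell|,|j|\le N .
\end{equation}
Then there are linear operators $\mathcal M$, defined on normalized $\hx$, and $\mathcal Q$, with normalized values, such that
\begin{equation}\label{MQ}
\mathcal Q\mathcal M\hx=\hx,\qquad \mathcal M\mathcal Qg=g-\iota\big(\av\sigma(\partial\gamma,g),0\big).
\end{equation}
For all $s,k\ge0$ they satisfy
\begin{gather}
\|\mathcal Qg\|_s\lesssim N_0^\nu\|g\|^*_s,\label{Q}\\
\|(dE(\bx)-\mathcal M)\hx\|_s\lesssim N_0^\nu\big(\|E\|_s^*+\|R\|_s^*\big)\|\hx\|_s^*+N^{-k}\|\hx\|^*_{s+k}.\label{Merr}
\end{gather}
\end{prop}

\begin{proof}
Write $\hx=(\hat\gamma,\hat\xi)$. Then $dE\,\hx=\mathscr L\hat\gamma-\partial_\xi X_H\hat\xi$, where $\mathscr L=\od-dX_H(\gamma)$. We have
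\[
\mathscr L\partial\gamma=\partial E,\qquad \od\,\sigma(g,g')=\sigma(\mathscr Lg,g')+\sigma(g,\mathscr Lg').
\]
In particular $\od\beta=\sigma(\partial E,\partial\gamma)+\sigma(\partial\gamma,\partial E)$, so $\|\beta\|_s\lesssim N_0^\nu\|E\|^*_s$ by \eqref{dio}.

Write $\hat\gamma=\partial\gamma\,\psi+\iota(r,\zeta)$. Describe an output vector $g$ by its three components
\[
\Theta^{-1}g_\theta,\qquad \sigma(\partial\gamma,g),\qquad g_z-\partial z\,\Theta^{-1}g_\theta .
\]
We use the identities above and $\ii\iota_0^*g=\ii g_z+\partial z\,\Theta^{-1}g_I$. They show that, up to terms linear in $\partial E$ and $\beta$, the components of $\mathscr L\hat\gamma$ are
\begin{equation}\label{tri}
\od\psi+a_1r+a_2\zeta,\qquad \od r,\qquad \cN\zeta+a_3r .
\end{equation}
The $a_i(\ph)$ are smoothing maps of finite rank, of size $O(\eps)$, with tame bounds.

Let $\Pi$ project onto the harmonics $|\ell|\le N$ and the blocks with $\jp\cC\le N$. Put
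\[
\tilde\cN=\Psi\big((\od+\ii D)\Pi+1-\Pi\big)\Psi^{-1}.
\]
Define $\mathcal M\hx$ as the vector with components \eqref{tri}, with $\tilde\cN$ in place of $\cN$, minus $\partial_\xi X_H\hat\xi$. Estimate \eqref{Merr} follows from
\[
\cN-\tilde\cN=\Psi\big(R+(\od+\ii D-1)(1-\Pi)\big)\Psi^{-1}.
\]

By \eqref{mel1} and \eqref{Phi}, $\tilde\cN^{-1}$ satisfies a bound of the form \eqref{Q}. So does $(\od)^{-1}$ on functions with zero mean. To define $\mathcal Qg$, discard the mean of the second component of $g$, and solve $\mathcal M\hx=g$ for $r$, $\zeta$ and $\psi$ in this order. The equation for $r$ is solvable by \eqref{mean}. Three vectors remain free, namely $\hat\xi$, $\av r$ and $\av\psi$. They are subject to three conditions: the solvability of the equation for $\psi$, $\av\hat\gamma_I=0$ and $\av\hat\gamma_\theta=0$. Since $\partial_\xi X_H\hat\xi=(\hat\xi,0,0)+O(\eps|\hat\xi|)$, the matrix of this finite linear system is the identity up to $O(N_0^\nu\eps^{1/2})$. So it has a unique solution, and \eqref{MQ} and \eqref{Q} follow.
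\end{proof}

\section{Proof of the KAM theorem}\label{s4}

\subsection{The KAM iterative lemma}
Put $N_{n+1}=N_n^{2A}$, $\vartheta_n=N_{n+1}^{-\tau_1}$ and $\kappa_0=0.9\,\mathsf a$. Starting from $\bx_0=0$ and $Y_0=0$, we construct pairs $(\bx_n,Y_n)$ on sets $U_n$. The objects attached to them are denoted by $E_n,R_n,D_n,\Omega^{(n)}$. The set $U_{n+1}$ consists of the $w\in U_n$ satisfying the Melnikov conditions
\begin{equation}\label{mel}
|\omega\cdot\ell+\bk\cdot\Omega^{(n)}|\ge\vartheta_n
\end{equation}
for all nontrivial pairs $(\ell,\bk)$ of size at most $N_{n+1}$ with $|\bk|\le2$. All constructions are explicit, and Borel in $w$.

\begin{lem}\label{iter}
For $w\in U_n$ there are a normalized $\bx_n$ and a Hamiltonian $Y_n$, whose Fourier coefficients vanish where the weight in $\|\cdot\|_1$ exceeds $N_n$, such that
\begin{equation}\label{ind}
\|\bx_n\|_{s_*}+\|Y_n\|_{s_*}\le\eps^{3/4},\qquad \|E_n\|_0+\|R_n\|_0\le N_n^{-\kappa_0}.
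\end{equation}
Moreover, suppose that $\|E_n\|_0+\|R_n\|_0\le N_n^{-\kappa}$, where $\kappa\ge\kappa_0$ and $N_n$ is large depending on $\kappa$. Then $\|E_n\|_{s_*}+\|R_n\|_{s_*}\le N_n^{C-\kappa}$, and for $w\in U_{n+1}$
\begin{gather}
\|\bx_{n+1}-\bx_n\|_0+\|Y_{n+1}-Y_n\|_0+\|D_{n+1}-D_n\|\le N_n^{C-\kappa},\label{incr}\\
\|E_{n+1}\|_0+\|R_{n+1}\|_0\le N_{n+1}^{-2\kappa}.\label{next}
\end{gather}
The exponent $C$ does not depend on $\kappa$, $\mathsf a$ or $n$.
\end{lem}

By \eqref{incr} and \eqref{mel} at the earlier steps, $D_n$ satisfies \eqref{mel1} with $N=N_n$ on $U_n$ if $n\ge1$, and with $N=N_{n+1}$ on $U_{n+1}$.

\begin{proof}
For $n=0$, \eqref{ind} follows from \eqref{E} and \eqref{Rs}. For the inductive step drop the index $n$, and put $N_+=N^{2A}$ and $\epsilon=N^{-\kappa}$. We write $\preceq$ for an inequality up to a factor $C'N^C$, where $C$ is independent of $s,\kappa,\mathsf a$, while $C'$ may depend on $s$ and $\kappa$.

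We use interpolation in the following form. Let $N'\in\{N,N^A\}$ and $1\le i\le4A+1$. If $\|g\|_s\preceq N'^s$ for all $s$ and $\|g\|_0\preceq\epsilon^i$, then $\|g\|_s\preceq\epsilon^iN'^s$ for all $s$. This follows from $\|g\|_s\le\|g\|_0^{1-1/h}\|g\|_{hs}^{1/h}$ with $h=i\kappa$. Since $\|\bx\|_s+\|Y\|_s\le N^s$, we obtain
\[
\|E\|_s\preceq\epsilon N^s,\qquad \|R\|_s\preceq\epsilon N^{As}.
\]

\textbf{Step 1: correction of the torus.}
Let $\mathcal Q$ be given by Proposition \ref{inv} at $(\bx,Y)$, with cutoff $N_+$. Set $\bx^0=\bx$ and $\bx^{i+1}=\bx^i-\mathcal QE(\bx^i)$. We claim that for $i\le4A$
\[
\|\bx^i-\bx\|_s\preceq\epsilon N^s,\qquad \|E(\bx^i)\|_s\preceq\epsilon^{i+1}N^s .
\]
If this holds for $i$, then $\hx=\bx^{i+1}-\bx^i$ satisfies $\|\hx\|_s\preceq\epsilon^{i+1}N^s$ by \eqref{Q}. Identity \eqref{mean} for $\bx^i$ gives $|\av\sigma(\partial\gamma,E(\bx^i))|\preceq\epsilon^{i+2}$. Now use \eqref{MQ}, \eqref{taylor} and \eqref{Merr}, choosing $k$ so that $(N/N_+)^k\le\epsilon$. They give $\|E(\bx^{i+1})\|_0\preceq\epsilon^{i+2}$. Interpolation proves the claim. Put $\bx^+=\bx^{4A}$.

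\textbf{Step 2: correction of the Floquet transformation.}
Starting from $Y^0=Y$, we construct $Y^i$ for $i\le4A$ such that $D^i=D(\bx^+,Y^i)$ and $R^i=R(\bx^+,Y^i)$ satisfy
\[
\|Y^i-Y\|_s\preceq\epsilon N^{As},\qquad \|D^i-D\|\preceq\epsilon,\qquad \|R^i\|_s\preceq\epsilon^{i+1}N^{As}.
\]
For $i=0$ this follows from Lemma \ref{red} and interpolation. Let $\Pi$ retain the harmonics $|\ell|\le N_+$ and the pairs of blocks with $\jp\cC,\jp{\cC'}\le N_+$. We solve
\[
\od S+[\ii D,S]=-\Pi R^i .
\]
On each Fourier block of $S^\pm$, the left side is a normal operator for the Hilbert--Schmidt product, with eigenvalues $\ii(\omega\cdot\ell+\Omega_j\mp\Omega_{j'})$. The only ones not covered by \eqref{mel} correspond to the diagonal blocks of $\av S^+$, where the right side vanishes. So there is a Hamiltonian solution with $\|S\|_s\preceq\|R^i\|_s$.

Put $Y^{i+1}=\log(e^{Y^i}e^S)$. Conjugating $\od+\ii D^i+R^i$ by $e^S$ gives
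\[
\od+\ii D^i+(1-\Pi)R^i+[\ii(D^i-D),S]+\text{terms at least quadratic in }(S,R^i).
\]
Hence $\|R^{i+1}\|_0\preceq\epsilon^{i+2}$. Lemma \ref{red} and interpolation give the other bounds.

\textbf{Step 3: truncation.}
Define $\bx_{n+1}$ and $Y_{n+1}$ by truncating $\bx^+$ and $Y^{4A}$ at weight $N_+$. This preserves the normalization and the Hamiltonian property. Since $N_+=(N^A)^2$, the change in $\|\cdot\|_\nu$ is smaller than any fixed power of $1/N$. So the new errors are $\preceq\epsilon^{4A+1}$. As $\epsilon^{4A}=N_+^{-2\kappa}$, we get \eqref{incr} and \eqref{next} when $\mathsf a$ is large. The first bound in \eqref{ind} follows from $\sum_nN_n^{C+2As_*-\kappa_0}\le N_0^{-0.8\mathsf a}$.
\end{proof}

Let $U_\infty=\bigcap U_n$. By \eqref{next}, the exponent $\kappa$ can be doubled whenever $n$ is large enough. So the errors and the increments decay faster than any power of $N_n$, uniformly on $U_\infty$. Therefore $(\bx_n,Y_n)$ converges in all norms to a pair with $E=0$ and $R=0$. We give this pair the index $n=\infty$, and set $\vartheta_\infty=0$. In view of \eqref{Phi} and $|\ell_j|\le|j|$, Theorem \ref{kam} is proved except for the Lipschitz bound and the measure estimate.

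\subsection{Dependence on the parameters}
Take $k_*=\lceil2A\tau_1\rceil+\nu+1$ and $s_*=5\nu+k_*$.

\begin{lem}\label{uniq}
Let $1\le n\le\infty$ and $w\in U_n$. If $\bx'$ is normalized and $\|\bx'\|_{s_*}\le\eps^{1/2}$, then
\[
\|\bx'-\bx_n\|_\nu\le CN_0^\nu\|E(\bx')\|_{2\nu}+\vartheta_n .
\]
For $0\le n\le\infty$ and $w,w'\in U_n$ with the same $\eps$, we have
\begin{equation}\label{lip}
\|\bx_n(w)-\bx_n(w')\|_\nu\le\eps^{1/2}|w-w'|+2\vartheta_n .
\end{equation}
\end{lem}

\begin{proof}
It suffices to treat finite $n\ge1$. Let $\hx=\bx'-\bx_n$, and apply Proposition \ref{inv} with $N=N_n$. We write $\hx=\mathcal Q\mathcal M\hx$, and compare $\mathcal M\hx$ with $E(\bx')-E_n$ by means of \eqref{taylor} and \eqref{Merr}, with $k=k_*$. This gives
\[
\|\hx\|_\nu\le CN_0^\nu\big(\|E(\bx')\|_{2\nu}+\eps\|\hx\|_{3\nu}^2\big)+\tfrac12\vartheta_n .
\]
The quadratic term is absorbed, because $\|\hx\|^2_{3\nu}\le\|\hx\|_\nu\|\hx\|_{5\nu}$. For \eqref{lip} take $\bx'=\bx_n(w')$. By \eqref{E} and \eqref{ind}, its errors for the two parameters differ by at most $C\eps^{3/4}|w-w'|$ in $\|\cdot\|_{2\nu}$.
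\end{proof}

\begin{lem}\label{eig}
Let $0\le n\le\infty$, and let $w,w'\in U_n$ have the same $\eps$. Suppose that $\cC$ is a block for both, with the same labels, and that for some $t\in\mathbb R$
\begin{equation}\label{rigid}
\lambda_j'-\lambda_j+(\omega'-\omega)\cdot\ell_j=t\qquad\text{for all }j\in\cC .
\end{equation}
Then, for $j\in\cC$,
\[
|\Omega^{(n)}_j(w')-\Omega^{(n)}_j(w)-t|\le C\eps^{3/4}\big(|t|+|w-w'|\big)+\vartheta_n .
\]
\end{lem}

\begin{proof}
We drop $n$, and use primes for $w'$. Let $\pi$ be the projection onto $\mathbb C^\cC$. Write
\[
V=\pi\Psi^{-1}=\pi L^{-1}+V_1,\qquad W=\Psi'\pi^*=L\pi^*+W_1 .
\]
By \eqref{Phi}, \eqref{ind} and $|\ell'_j|\le|j|$, the three operators
\[
V_1:l^2_{-1/2}\to l^2_0,\qquad W_1:l^2_0\to l^2_{1/2},\qquad \partial W_1:l^2_0\to l^2_{-1/2}
\]
have norm $O(\eps^{3/4})$. Put $G=\av(VW)=1+O(\eps^{3/4})$. From \eqref{DR} for $w$ and for $w'$ we obtain
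\begin{equation}\label{inter}
\av\big(V(\cN'-\cN)W\big)=G\,\ii D'_\cC-\ii D_\cC\,G+O(\|R\|_0+\|R'\|_0).
\end{equation}
On the other hand, $\cN'-\cN=\ii t+\mathscr D-(T'-T)$, where
\[
\mathscr D=(\omega'-\omega)\cdot\partial+\ii(B'-B)-\ii t .
\]
Condition \eqref{rigid} says that $\mathscr D(L\pi^*)=0$, and that $\av(\pi L^{-1}\mathscr Dg)=0$ for every $g$. Hence
\[
\av(V\mathscr DW)=\av(V_1\mathscr DW_1)=O\big(\eps^{3/2}(|t|+|w-w'|)\big).
\]
Also $\|T'-T\|\lesssim\eps(|w-w'|+\vartheta_n)$ by \eqref{lip}. Taking complex linear parts in \eqref{inter}, we get
\[
\|G^+(D'_\cC-t)-D_\cC G^+\|\le C\eps^{3/4}(|t|+|w-w'|)+\tfrac12\vartheta_n .
\]

We conclude with a known inequality for Hermitian matrices \cite{BDK}, whose proof is short. Write $G^+=\Gamma O$ with $O$ unitary and $\Gamma\ge\frac12$, and put $\tilde D=O(D'_\cC-t)O^*$. Let $\mathsf v$ be a unit eigenvector of $D_\cC-\tilde D$ whose eigenvalue $\lambda$ has maximal modulus. Then
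\[
\jp{(D_\cC\Gamma-\Gamma\tilde D)\mathsf v,\mathsf v}=\lambda\jp{\Gamma\mathsf v,\mathsf v}.
\]
So $\|D_\cC-\tilde D\|\le2\|D_\cC\Gamma-\Gamma\tilde D\|$, and Weyl's inequality gives the lemma.
\end{proof}

\subsection{The measure estimate}

\begin{lem}\label{meas}
Let $0\le n\le\infty$. Let $(\ell,\bk)$ have size at most $K$, with $|\bk|\le20\eps^{-2/3}$. The set of $w\in U_n$ for which $(\ell,\bk)$ is nontrivial and $|\omega\cdot\ell+\bk\cdot\Omega^{(n)}|<\vartheta$ has $\mathbb P$-measure at most
\[
CK^{b(b+2d)+d+\mu+3}\big(\vartheta+|\bk|\vartheta_n\big).
\]
\end{lem}

\begin{proof}
Work in one cell, and choose a direction $\mathsf e$ as follows.

If $\ell\ne0$, move $\omega$ with velocity $\ell/|\ell|$. On the blocks meeting the support of $\bk$, move $\lambda_j$ with velocity $-\ell_j\cdot\ell/|\ell|$. Then the left side of \eqref{rigid} vanishes on all these blocks.

If $\ell=0$, choose a block with $\sum_{j\in\cC}\bk_j\ne0$, and move only the $\lambda_j$ with $j\in\cC$, with velocity $1$.

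In both cases, $w'=w+t\mathsf e$ satisfies $|w-w'|\le2|t|$. Suppose that $w$ and $w'$ belong to the cell and to $U_n$. By Lemma \ref{eig}, the values of the divisor at these points differ by at least
\[
|t|-C|\bk|\eps^{3/4}|t|-|\bk|\vartheta_n\ge\tfrac12|t|-|\bk|\vartheta_n .
\]
So the bad values of $t$ on each line form a set of diameter at most $4\vartheta+2|\bk|\vartheta_n$. Apply \eqref{line} and sum over the cells.
\end{proof}

Condition \eqref{mel} involves $O(N_{n+1}^{b+2d})$ pairs. By Lemma \ref{meas} and the choice of $\tau_1$, we get $\mathbb P(U_n\setminus U_{n+1})\lesssim N_{n+1}^{-1}$. Together with \eqref{U0} and \eqref{lip}, this completes the proof of Theorem \ref{kam}. \qed

\section{Long time stability of the KAM tori}\label{s5}

Let $w\in U_\infty$. Composing $\Psi$ with a constant block diagonal unitary matrix, we may assume $D=\diag(\Omega_j)$. Note that $|\Omega_j|\le C\jp j$. In this section multiplicative constants may depend on $\bar\eps$ and on $s$, but \emph{exponents denoted by $C$ never do}. The notation $O(K^{-\infty})$ means $O(K^{-k})$ for every $k$.

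\subsection{Further exclusion of parameters}
Put
\[
\Sigma_{K,n}(w)=\{\omega\cdot\ell+\bk\cdot\Omega:\ (\ell,\bk)\text{ of size at most }K,\ |\bk|\le n\}.
\]

\begin{lem}\label{excl}
For each $n$ there is $\tau(n)$ such that, for almost every $w\in U_\infty$ and all sufficiently large integers $K$:
\begin{itemize}
\item[(i)] if $n\le20\eps^{-2/3}$, then $|\omega\cdot\ell+\bk\cdot\Omega|\ge K^{-\tau(n)}$ for every nontrivial pair of size at most $K$ with $|\bk|\le n$;
\item[(ii)] $\Sigma_{K,n}$ is $(K,\tau(n))$-non-characteristic.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{meas} and the Borel--Cantelli lemma.

Part (ii) also involves trivial pairs, for which Lemma \ref{eig} gives no transversality. We use scaling instead. For $t>0$, let $w_t$ be obtained from $w$ by multiplying $\eps$ by $t^2$, and $\omega$ and the $\lambda_j$ with $|j|\le K^2$ by $t$. We claim that, if $w$ and $w_t$ both lie in $U_\infty$, then
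\begin{equation}\label{scal}
t\,\Sigma_{K,n}(w)\subset\Sigma_{K^3,n}(w_t)+O(K^{-\infty}),
\end{equation}
uniformly in $w$ and $t$. Note that $\frac12\le t\le2$ in this case.

Put $\bx_t=(\alpha,tI,t^{1/2}z,t\xi)$. If all the $\lambda_j$ were multiplied by $t$, the change would be a rescaling of time in \eqref{nlw}. Then $\bx_t$ would be an exact solution, with normal operator $t\cN$. By Theorem \ref{kam} iii), the modes $|j|>K^2$ of $\bx$ are $O(K^{-\infty})$. So for the parameter $w_t$ we have $E(\bx_t)=O(K^{-\infty})$, and Lemma \ref{uniq} gives $\|\bx(w_t)-\bx_t\|_\nu=O(K^{-\infty})$.

Use primes for $w_t$. Fix $j$ with $|j|\le K$, and let $\Psi_j(\ph):\mathbb C\to l^2_0$ be the $j$-th column of $\Psi$. Its $l^2_s$ norm is $O(K^s)$ for every $s$, so its modes beyond $K^2$ are $O(K^{-\infty})$. It follows that $(\cN'-t\cN)\Psi_j=O(K^{-\infty})$ in $l^2_0$. Thus $G=\Psi'^{-1}\Psi_j$ satisfies
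\[
(\omega'\cdot\ell+\Omega'_{j'}\mp t\Omega_j)\,\hat G^\pm_{j'}(\ell)=O(K^{-\infty}).
\]
The $l_0^2$ norm of $G$ is bounded below, while $|G|_1+|\partial G|_0\le CK$. So some coefficient with $|\ell|,|j'|\le K^2$ has modulus at least $K^{-C}$. For this coefficient we get $t\Omega_j=\pm(\omega'\cdot\ell+\Omega'_{j'})+O(K^{-\infty})$, which implies \eqref{scal}.

The curves $t\mapsto w_t$ are parallel lines in logarithmic coordinates. On each line meeting $U_\infty$, fix a point $w^0\in U_\infty$. Suppose that $w\in U_\infty$ violates (ii) and that $w_t=w^0$. By \eqref{scal} and Cramer's rule,
\[
\big|t^{-1}|\mathsf y|-1\big|\le2K^{-\tau(n)}
\]
for one of at most $K^{C(n)}$ vectors $\mathsf y$ determined by $w^0$. This confines $\log t$ to a set of measure $O(K^{C(n)-\tau(n)})$. For $\tau(n)$ large, \eqref{line} and the Borel--Cantelli lemma give (ii).
\end{proof}

\subsection{Coordinates near the torus}
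Let $s\ge s_0:=d+2$. Since $E=0$, the proof of Proposition \ref{inv} shows that $\beta=0$. As in \cite{BB15}, the map
\[
(\ph,r,\zeta)\mapsto\gamma(\ph)+\iota(r,\zeta)
\]
is then a symplectic chart around the torus. Indeed, it pulls the form $I\cdot d\theta+\frac12\jp{\ii\,dz,z}$ back to $r\cdot d\ph+\frac12\jp{\ii\,d\zeta,\zeta}$, plus $\frac12d\jp{\ii\zeta,z(\ph)}$, plus the pullback of the same form by $\gamma$, which is closed. In this chart, up to a constant,
\begin{gather}
H=\omega\cdot r+\tfrac12\jp{(B+\ii T)\zeta,\zeta}+\sum_{a\in\mathcal A}r_a\jp{g_a(\ph),\zeta}+P_1,\notag\\
P_1=O(|r|^2+|r||\zeta|_s^2+|\zeta|_s^3).\label{ord}
\end{gather}
The $g_a$ are smooth with values in every $l^2_s$, and $X_{P_1}$ is smooth on $l^2_s$, with bounded derivatives near the torus.

By \eqref{mel1} there are smooth solutions $\mathsf w_a$ of $\ii\cN\mathsf w_a=g_a$. The time-one map of $\sum r_a\jp{\ii\mathsf w_a,\zeta}$ removes the terms $r_a\jp{g_a,\zeta}$, and the new terms it creates are of the type \eqref{ord}. It moves $\zeta$ by a vector which is bounded in every $l^2_s$, so $X_{P_1}$ keeps its smoothness. We may thus assume $g_a=0$. The linearized equations for $r$ and $\zeta$ are now $\dot r=0$ and $\dot\zeta=(-\ii B+T)\zeta$. By Theorem \ref{kam}, their solutions are bounded in $l^2_s$. This proves the linear stability.

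Next we substitute $\zeta=\Psi(\ph)q$ and replace $r$ by $r-\frac12\jp{\ii\partial\Psi\,q,\Psi q}$. This preserves the one-form above. In the coordinates $y=(\ph,r,q)$ we have
\[
H=H_0+P_*,\qquad H_0=\omega\cdot r+\tfrac12\sum_j\Omega_j|q_j|^2,
\]
and $P_*$ vanishes as in \eqref{ord}. The distance to the torus is comparable to $|y|_s:=|r|+|q|_s$. For vector fields, $|\cdot|_s$ also includes the $\ph$-component. The original normal variable is
\begin{equation}\label{zq}
z=\Psi(\ph)q+(\text{a vector bounded in every }l^2_{s'}).
\end{equation}

Let $\Pi_K$ set $q$ to zero on the blocks with $\jp\cC>K$, and let $\mathcal E_K$ be its range. Each derivative of $\Psi^{\pm1}$ in $\ph$ costs one derivative in $x$. This has two consequences for small $|y|_s$. First, on $\mathcal E_K$ with the norm $|\cdot|_s$, the derivatives of order $k$ of $\Pi_KX_{P_*}$ and of the function $u=u(y)$ are $O(K^{k+2})$. Second, for $s\ge s_0+2$,
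\begin{equation}\label{gal}
|X_{P_*}(y)-X_{P_*}(\Pi_Ky)|_{s_0}+\|u(y)-u(\Pi_Ky)\|_{H^{s_0}}\le CK^{s_0+2-s}.
\end{equation}

\subsection{The partial normal form}
From now on $w$ satisfies Lemma \ref{excl}, $M\le\eps^{-2/3}$ and $n=2M+8$. A \emph{monomial} is a function $e^{\ii\ell\cdot\ph}r^{\mathbf a}q^{\mathbf b}\bar q^{\mathbf b'}$. Its frequency along the flow of $H_0$ is $\omega\cdot\ell+(\mathbf b'-\mathbf b)\cdot\Omega$. Its \emph{order} is its degree in $(r,q,\bar q)$ minus $2$ if it contains $q$ or $\bar q$, and its degree minus $1$ otherwise. The next lemma follows the Galerkin approach of \cite{Bam}. The important point is that $C_M$ does not depend on $s$.

\begin{lem}\label{nf}
There is $C_M\ge1$ such that the following holds for all $s\ge s_0$, all $c>0$, all sufficiently small $\delta$, and all integers $K$ with $\delta^{-c}\le K\le\delta^{-1/(8C_M)}$. The estimates are on $\{y\in\mathcal E_K:|y|_s\le\delta^{3/4}\}$.
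\begin{itemize}
\item[i)] There is a sum $P_K$ of monomials of order at least $1$, degree at most $n+1$ and harmonics $|\ell|\le K^2$, with coefficients bounded by $K^{C_M}$, such that $|\Pi_KX_{P_*}-X_{P_K}|_s\le\delta^{M+5}$.
\item[ii)] There is a symplectic map $\Upsilon$ with $|\Upsilon^{\pm1}y-y|_s\le\delta$, and with $d\Upsilon^{\pm1}$ bounded by $K^{C_M}$ for both $|\cdot|_s$ and $|\cdot|_{s_0}$, such that
\[
|X_{(H_0+P_K)\circ\Upsilon}-X_{H_0+Z_K}|_s\le\delta^{M+5}.
\]
Here $Z_K$ is a polynomial which Poisson commutes with $r$ and with all the block actions $\sum_{j\in\cC}|q_j|^2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P_K$ be the Taylor polynomial of $P_*|_{\mathcal E_K}$ of degree $n+1$, truncated to $|\ell|\le K^2$. Its monomials have order at least $1$ by \eqref{ord}. By the derivative bounds above, the error in the vector field is $O(K^C\delta^{3n/4})+O(K^{-\infty})$. Since $3n/4\ge M+6$, this gives i).

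Measure a polynomial by the largest coefficient of its vector field in the coordinates $(\ph,r,\jp j^sq_j)$. Then $P_K$ has size at most $K^C$ for small $\delta$. There are at most $K^C$ monomials of bounded degree with $|\ell|\le K^3$. So a Poisson bracket of such polynomials has size at most $K^C$ times the product of their sizes. Its order is at least the sum of their orders.

For $k=1,\dots,n-1$, remove by a Lie transformation the monomials of order $k$ for which $(\ell,\mathbf b'-\mathbf b)$ is nontrivial. These have degree at most $n+1$ and $|\ell|\le K^3$. By Lemma \ref{excl}(i), their frequencies are at least $K^{-3\tau(n+1)}$ in modulus. So every generator has size at most $K^C$ and order at least $1$. Its vector field has $\ph$-component $O(K^C|y|_s)$, and other components $O(K^C|y|_s^2)$. The composition $\Upsilon$ of the time-one maps, and its inverse, are therefore analytic on a complex neighborhood of the torus of width $K^{-C}$. They satisfy the stated bounds. The construction does not depend on $s$, so the bounds hold for $s_0$ too.

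The monomials of order less than $n$ which remain correspond to trivial pairs, and they form $Z_K$. The rest of the Hamiltonian has order at least $n$. By Cauchy's estimates its vector field is $O(K^C|y|_s^n)$.
\end{proof}

\subsection{The low modes}
Consider a solution with $|y(0)|_s\le C\delta$. Assume that
\begin{equation}\label{boot}
|y(t)|_s\le\delta^{4/5}\qquad\text{for }0\le t\le t_*,\quad\text{where }t_*\le\delta^{-M}.
\end{equation}
We choose the remaining parameters in the following order. First put
\[
N=\lfloor\delta^{-1/(24C_M)}\rfloor,\qquad \eta=N^{-1/4},\qquad n_1=(n+1)^2 .
\]
Next fix an integer $m=m(M)$ with $N^{-m/4}\le\delta^{M+3}$. Then put $K=\lceil\delta^{-c}\rceil$, with $c=c(M)>0$ so small that $K^C\le N^{1/10}$ for each of the finitely many exponents $C=C(M)$ occurring below. Finally take $s\ge s(M)$ large and $\delta$ small.

\begin{lem}\label{low}
Under \eqref{boot}, we have $|\Pi_{N^2}y(t)|_s\le C\delta$ on $[0,t_*]$.
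\end{lem}

\begin{proof}
Apply Lemma \ref{nf} at the scale $N^3$, and let $y'=\Upsilon^{-1}\Pi_{N^3}y$. By \eqref{gal},
\[
\dot y'=X_{H_0+Z_{N^3}}(y')+\mathsf r_1+\mathsf r_2,\qquad |\mathsf r_1|_s\le\delta^{M+5},\quad |\mathsf r_2|_{s_0}\le N^{C-3s}.
\]
Hence $|\Pi_{N^2}\mathsf r_2|_s\le N^{C-s}\le\delta^{M+5}$. The flow of $H_0+Z_{N^3}$ preserves the quantity
\[
|r'|+\Big(\sum_{\jp\cC\le N^2}\jp\cC^{2s}\sum_{j\in\cC}|q'_j|^2\Big)^{1/2},
\]
which is comparable to $|\Pi_{N^2}y'|_s$. Along $y'$ it therefore changes by $O(t_*\delta^{M+5})$. Since $|y'-\Pi_{N^3}y|_s\le\delta$, the lemma follows.
\end{proof}

\subsection{The high modes}
Put $u_K=u(\Pi_Ky)$ and $W^0=\partial_uf(x,u_K)=\sum_hW^0_h(t)e^{\ii h\cdot x}$. We first locate the time spectrum of this potential.

\begin{lem}\label{pot}
Under \eqref{boot}, there is a real function $W=\sum_{|h|\le K^2}W_h(t)e^{\ii h\cdot x}$ on $\mathbb R\times\mathbb T^d$, with time spectrum in $\Sigma_{K^3,n_1}+[-\eta,\eta]$, such that
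\[
\sum_h\sup_{t\in\mathbb R}|W_h|\le K^C,\qquad \sum_{|h|\le K^2}\sup_{[0,t_*]}|W_h-W^0_h|\le\delta^{M+3}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{nf} at the scale $K$. Extend $\Pi_Ky(t)$ beyond both ends of $[0,t_*]$ by the flow of $H_0+Z_K$, conjugated by $\Upsilon$. That flow preserves $r$ and the block actions. Using also \eqref{gal}, we obtain a curve $\tilde y$ on $\mathbb R$ with
\[
|\tilde y|_s\le\delta^{3/4},\qquad |\dot{\tilde y}-X_{H_0+P_K}(\tilde y)|_{s_0}\le\delta^{M+4}.
\]

Let $\mathcal F$ be the space of bounded continuous functions with time spectrum in $\Sigma_{K^3,n_1}+[-\eta,\eta]$. For $0\le i\le n$, consider the monomials on $\mathcal E_K$ of degree between $i$ and $(i+1)n$, with $|\ell|\le(i+1)K^2$. Evaluate them along $\tilde y$, and let $d_i$ be the largest of their uniform distances to $\mathcal F$. Clearly $d_n\le\delta^{3n/4}$.

Let $g(t)$ be one of these functions, with $i<n$, and let $\varsigma\in\Sigma_{K^3,n_1}$ be the frequency of the monomial. The scalar version of \eqref{hom} reads
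\[
g=\mathcal Zg+2\mathcal S(\dot g-\ii\varsigma g).
\]
Here $\mathcal Zg\in\mathcal F$, and $\mathcal S$ is a convolution of norm $O(\eta^{-1})$, which preserves $\mathcal F$. Since $P_K$ has order at least $1$, differentiation along $X_{P_K}$ raises the degree by at least $1$. So $\dot g-\ii\varsigma g$ is a combination of the monomials counted in $d_{i+1}$, with coefficients of total size at most $K^C$, plus the contribution of the error in $\dot{\tilde y}$. As $\eta^{-1}K^C\le\delta^{-1/4}$, we get
\[
d_i\le\delta^{-1/4}\big(d_{i+1}+\delta^{M+4+\frac34\max(i-1,0)}\big).
\]
Hence $d_0\le C\delta^{M+7/2}$.

As in Lemma \ref{nf} i), each $W^0_h$ is, up to $\delta^{M+5}$, a combination of the monomials counted in $d_0$, with coefficients of total size at most $K^C$. Replace these monomials by their approximations in $\mathcal F$, sum over $|h|\le K^2$, and take the real part.
\end{proof}

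We now return to the original variable $z$. Subscripts such as $z_{\ge N}$ denote sharp cutoffs in $|j|$.

\begin{lem}\label{high}
Under \eqref{boot}, we have $|z_{>5N}(t)|_s\le C\delta$ on $[0,t_*]$.
\end{lem}

\begin{proof}
\textbf{Step 1: a linear equation.}
We claim that
\begin{equation}\label{lin}
\|(f(x,u)-Wu)_{\ge N}\|_{H^s}\le\delta^{M+2}.
\end{equation}
Both $u$ and $u_K$ are bounded in $H^s$. By the tame Taylor estimate and \eqref{gal},
\[
\|f(x,u)-f(x,u_K)-W^0(u-u_K)\|_{H^s}\le C\|u-u_K\|_{L^\infty}\le CK^{s_0+2-s}.
\]
By \eqref{zq}, $\|u_K\|_{H^{s'}}=O(K^{s'})$ for every $s'$. The same then holds for $W^0$ and for $f(x,u_K)-W^0u_K$. So the modes beyond $K^2$ of these two functions are $O(K^{-\infty})$ in $H^s$. The remaining term is $((W^0_{\le K^2}-W)u)_{\ge N}$. It is $O(\delta^{M+3})$ in $H^s$ by Lemma \ref{pot}, because $2K^2\le N$. This proves \eqref{lin}.

By \eqref{zeq}, $\check z=z_{\ge N}$ therefore solves
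\[
\dot{\check z}=(-\ii B+\check T(t))\check z+g+O(\delta^{M+2})\qquad\text{in }l^2_s .
\]
Here $\check T$ is the restriction of $-\ii\eps B^{-1/2}WB^{-1/2}\operatorname{Re}$ to $|j|\ge N$. The term $g$ comes from $Wu_{<N}$. It is supported in $|j|\le N+K^2$, and $|g|_s\le K^C$.

\textbf{Step 2: averaging.}
Apply Lemma \ref{avg} with the constant weights $\eta_j=\eta$. We have
\[
|\check T|_\eta\le K^CN^{-1}\eta^{-2}\le N^{-1/3}.
\]
The $k$-linear terms of $Z$ and $\Phi^{\pm1}$ have band width at most $kK^2$. Their norm on $l^2_s$ is thus at most $(1+kK^2/N)^s(C_0N^{-1/3})^k$. So $\Phi^{\pm1}$ are bounded on $l^2_s$, and the terms with $k>m$ contribute at most $\delta^{M+3}$. Let $Z'$ be the sum of the terms of $Z$ with $k\le m$. Then $z'=\Phi^{-1}\check z$ satisfies
\begin{equation}\label{zprime}
\dot z'=(-\ii B+Z'(t))z'+g'+O(\delta^{M+2}),\qquad g'_{>2N}=0 .
\end{equation}

\textbf{Step 3: new blocks.}
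The matrix $Z'$ is Hamiltonian and has band width at most $K^4$. Its time spectrum lies in $\Sigma+[-m\eta,m\eta]$, where $\Sigma=\Sigma_{K^4,mn_1}$. The elements of $\Sigma$ are $O(K^4)$, whereas $\lambda_j+\lambda_{j'}\ge2N$. By Lemma \ref{avg} i), $Z'$ is therefore complex linear, and hence anti-Hermitian. For the same reason, $Z'_{jj'}\not\equiv0$ implies
\[
|j-j'|_*\le K^4,\qquad \dist(|j|-|j'|,\Sigma)\le(m+2)\eta .
\]
Join $j$ and $j'$ when these two inequalities hold. After changes of sign, a path in this graph is a chain as in Lemma \ref{chain}. By Lemma \ref{excl}(ii), the set $\Sigma$ is $(K^4,\tau(mn_1))$-non-characteristic. By the choice of $c$, Lemma \ref{chain} applies. Hence every connected component $\mathcal B$ satisfies $\max_{\mathcal B}|j|\le2\varrho_{\mathcal B}$, where $\varrho_{\mathcal B}=\min_{\mathcal B}|j|$.

The components do not depend on $t$, and $-\ii B+Z'(t)$ is anti-Hermitian and block diagonal with respect to them. By \eqref{zprime}, the quantity
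\[
\Big(\sum_{\varrho_{\mathcal B}>2N}\varrho_{\mathcal B}^{2s}\sum_{j\in\mathcal B}|z'_j|^2\Big)^{1/2}
\]
changes by $O(t_*\delta^{M+2})=O(\delta^2)$. It is $O(\delta)$ at $t=0$ by \eqref{zq}, and it controls $|z'_{>4N}|_s$. Up to $O(\delta^{M+3})$, the modes $|j|>5N$ of $\check z=\Phi z'$ depend only on $z'_{>4N}$. This proves the lemma.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{stab}.}
Linear stability was shown above. Assume \eqref{boot}, and let $\zeta=\Psi(\ph)q$. By \eqref{zq} and Lemma \ref{high}, we have $|\zeta_{>5N}|_s\le C\delta$. Since $\Psi^{-1}$ is bounded on $l^2_s$ and on $l^2_{s+k}$,
\[
|(1-\Pi_{N^2})q|_s\le C|\zeta_{>5N}|_s+C_kN^{-2k}|\zeta_{\le5N}|_{s+k}\le C\delta+C_kN^{-k}.
\]
Take $k$ large and add Lemma \ref{low}. We find $|y(t)|_s\le C\delta$ on $[0,t_*]$, with $C$ independent of $t_*$ and $\delta$.

For small $\delta$ this strictly improves \eqref{boot}. Equation \eqref{zeq} is locally well posed in $l^2_s$, and $y(t)$ is continuous in this norm. So the solution exists and satisfies the bound up to the time $\delta^{-M}$. Negative times are treated in the same way. \qed

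\end{document}
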